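# Exact exponential margins for geometric extremes and dependence criteria via gamma mixtures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Geometric extreme value models describe data on standard exponential margins through a limit set and a truncated gamma distribution for the radius given the angle. The fitted model generally does not have exponential margins itself, and Lee and Wadsworth (2025) left open whether the approach can be adapted to have them. We solve this problem in every dimension. The unadapted model has exact margins if and only if an associated measure on the boundary of the limit set has beta margins. For the bivariate logistic and inverted-logistic gauge functions this never happens. Nevertheless, every truncated gamma model can be adapted to have exact margins while keeping its limit set and its asymptotic gamma shape and rate. The cost in total variation is essentially at most the sum of its marginal errors. Under a one-sided Lipschitz condition, the adapted model is a gamma scale mixture. We determine the optimal order of the shape parameter that such mixtures require, show that shape two suffices for every convex bivariate limit set, and obtain closed-form densities for piecewise-linear gauge functions. Finally, for bivariate mixtures with exact margins, we characterize when the limit set determines the extremal dependence class.

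## 1 Introduction

Multivariate extreme value analysis usually separates marginal behavior from dependence. Each variable is transformed to a standard scale, and a model for the joint tail is fitted on that scale. For a pair with standard exponential margins, joint extremes are summarized by $\chi(x)=e^x\,\mathsf P(X_1>x,X_2>x)$. We speak of asymptotic independence (AI) if $\chi(x)\to0$, and of asymptotic dependence (AD) if $\liminf_{x\to\infty}\chi(x)>0$.

The geometric framework covers both classes through the limiting shape of scaled sample clouds (Davis et al., 1988; Kinoshita and Resnick, 1991). Balkema and Nolde (2010, 2012) gave criteria for AI and AD in terms of this limit set, and Nolde and Wadsworth (2022) related it to other descriptions of extremal dependence. Wadsworth and Campbell (2024) built a statistical model in which large radii follow a truncated gamma distribution, with rate given by the gauge function of the limit set.

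This model need not reproduce the margins on which it is defined. For a "pointy" bivariate limit set and gamma shape $\lambda_0$, the calculations of Lee and Wadsworth (2025) give marginal tails of order $x^{\lambda_0-2}e^{-x}$. Because the two margins may also differ from each other, they obtain only bounds on the tail dependence coefficient in general. They pose the open problem of adapting the approach so that its margins agree with the underlying ones. The difficulty persists in later work: the angular-radial model of Leonelli and Gamerman (2026) has margins that are too light by a factor of order $1/x$.

Any continuous model can be given exponential margins by the probability integral transform, as is done for random scale copulas (Huser and Wadsworth, 2019; Engelke et al., 2019). This typically requires numerical integration and inversion. It also bends the rays along which the gamma model is specified. The problem is to have exact margins and the gamma radial structure on the same scale.

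In this work, we show that this is always possible. Our main result, Proposition 2, applies to every truncated gamma model with a continuous gauge function, in any dimension. The construction uses vectors $\boldsymbol X=S\boldsymbol U$, where $S$ is gamma distributed and $\boldsymbol U$ lies in the limit set. It is classical that beta margins for $\boldsymbol U$ give exponential margins for $\boldsymbol X$; the case of uniform margins is the Khintchine construction of Bryson and Johnson (1982). Our contribution is to solve the resulting marginal problem on a prescribed limit set, while retaining a prescribed tail model. In the convex bivariate case we use a theorem of Gardner (1988) from the study of plank coverings.

Section 2 introduces the models. Section 3 characterizes exact margins and gives the adaptation. Section 4 constructs mixtures with explicit shape parameters, and Section 5 gives geometric criteria for their dependence class. Section 6 concludes, and the proofs are in the Appendix.

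## 2 Background

### 2.1 Limit sets and gauge functions

Let $d\ge2$, and write $|\boldsymbol x|=\sum_j|x_j|$ and $\|\boldsymbol x\|=\max_j|x_j|$. A *gauge function* is a continuous, 1-homogeneous function $g:[0,\infty)^d\to[0,\infty)$ such that $G=\{g\le1\}$ has coordinatewise supremum $(1,\dots,1)$. We write $\partial G=\{g=1\}$.

It follows that $g(\boldsymbol x)\ge\|\boldsymbol x\|$, and that for each $j$ there is a *contact point* $\boldsymbol z^{(j)}$ with $z^{(j)}_j=g(\boldsymbol z^{(j)})=1$. A point $\boldsymbol w$ of the unit simplex is a *contact direction* if $g(\boldsymbol w)=\|\boldsymbol w\|$.

A distribution $Q$ has limit set $G$ if a sample of size $n$, divided by $\log n$, converges in probability onto $G$. Equivalently (Balkema et al., 2010), for open sets $O$,
$$
nQ\{\boldsymbol x:\boldsymbol x/\log n\notin O\}\to0\ \text{ if }O\supset G,\qquad nQ\{\boldsymbol x:\boldsymbol x/\log n\in O\}\to\infty\ \text{ if }O\cap G\neq\emptyset. \tag{2.1}
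$$

### 2.2 Model assumptions

Put $R=|\boldsymbol X|$ and $\boldsymbol W=\boldsymbol X/R$. A *truncated gamma model* is a probability distribution $P^\star$ on $(0,\infty)^d$, with density $f^\star$, under which
$$
R\mid[\boldsymbol W=\boldsymbol w,\ R>r_\tau(\boldsymbol w)]\sim\text{truncGamma}(\lambda_0,g(\boldsymbol w)). \tag{2.2}
$$
Here $\lambda_0>0$ is the shape, $g(\boldsymbol w)$ is the rate, and the threshold $r_\tau$ is bounded and measurable. We assume that exceedances have positive probability and that their angular density is positive almost everywhere. Below the threshold, $f^\star$ is arbitrary. The exceedance region is denoted by $\mathcal T$.

**Definition 1.** Let $\lambda>0$ and let $\mu$ be a finite measure on $G\cap(0,1]^d$. The *gamma mixture* $Q_{\lambda,\mu}$ on $G$ is the image of $\text{Gamma}(\lambda,1)\otimes\mu$ under $(s,\boldsymbol u)\mapsto s\boldsymbol u$. It is *exact* if it is a probability distribution with standard exponential margins.

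When $\mu$ is a probability measure, $Q_{\lambda,\mu}$ is the law of $\boldsymbol X=S\boldsymbol U$, with $S\sim\text{Gamma}(\lambda,1)$ independent of $\boldsymbol U\sim\mu$. Given $\boldsymbol W=\boldsymbol w$, the radius is then a mixture of gamma variables with rates $g(\boldsymbol w)/g(\boldsymbol U)\ge g(\boldsymbol w)$.

Model (2.2) corresponds to mixing on the boundary alone:
$$
P^\star=Q_{\lambda_0,\mu_0}\quad\text{on }\mathcal T, \tag{2.3}
$$
for a finite measure $\mu_0$ with support $\partial G$. To obtain $\mu_0$, divide the angular measure of the exceedances by the gamma survival function at $r_\tau(\boldsymbol w)$, and take the image under $\boldsymbol w\mapsto\boldsymbol w/g(\boldsymbol w)$.

**Remark 1.** Gamma mixtures are closed under marginalization, since $\boldsymbol X_J=S\boldsymbol U_J$. Conversely, appending the coordinate $1-g(\boldsymbol U)$ places $\boldsymbol U$ on the unit level set of the gauge function $g(\boldsymbol x)+x_{d+1}$. Gamma mixtures are therefore what one obtains by taking lower-dimensional margins of untruncated gamma models with arbitrary angular distributions.

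Some of our results use the following condition.

**Assumption 1.** There are contact points $\boldsymbol z^{(1)},\dots,\boldsymbol z^{(d)}$ and a constant $L\ge1$ such that $g(\boldsymbol z^{(j)}+\boldsymbol h)\le1+L\|\boldsymbol h\|$ for all $j$ and all $\boldsymbol h\in[0,\infty)^d$.

This holds for every Lipschitz gauge function. By subadditivity, it holds for every convex one with $L=\max_{[0,1]^d}g$, which covers both types of additive mixture in Lee and Wadsworth (2025). It is also preserved by taking the minimum with any other gauge function.

## 3 Exact margins under the truncated gamma model

### 3.1 A criterion for exact margins

For $\lambda>1$, let $\beta_\lambda(v)=(\lambda-1)(1-v)^{\lambda-2}$ be the $\text{Beta}(1,\lambda-1)$ density. We interpret $\text{Beta}(1,0)$ as the unit mass at one.

**Proposition 1.** *The following are equivalent for a gamma mixture.*

1. *$Q_{\lambda,\mu}\{x_j>t\}=e^{-t}$ for all $j$ and all sufficiently large $t$.*
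2. *$Q_{\lambda,\mu}$ is exact.*
3. *$\lambda\ge1$, and $\mu$ is a probability measure with $\mathrm{Beta}(1,\lambda-1)$ margins.*

*In particular, a truncated gamma model has exponential margins beyond some finite level if and only if $\mu_0$ in (2.3) has $\mathrm{Beta}(1,\lambda_0-1)$ margins.*

The proof is in Section A.1.3. The next two examples show that the model does need to be adapted: no choice of shape, threshold and angular density gives exact marginal tails. In both, $d=2$ and $\alpha=\lambda_0-1$. The existence of an angular density excludes $\alpha=0$.

**Example 1.** Take the logistic gauge function $g(x,y)=(x+y)/\gamma+(1-2/\gamma)\min(x,y)$, with $\gamma\in(0,1)$. If $\boldsymbol u\in\partial G$ and $u_2<y<\gamma$, then $\gamma\le u_1<\gamma+(1-\gamma)y$. Beta margins would give
$$
1-(1-y)^\alpha\le(1-\gamma)^\alpha\{1-(1-y)^\alpha\},
$$
which is false.

**Example 2.** Take the inverted-logistic gauge function $g(x,y)=(x^{1/\theta}+y^{1/\theta})^\theta$, with $\theta\in(0,1)$. Since $\partial G$ is a decreasing curve, beta margins would give $1-(1-x)^\alpha=(1-y)^\alpha$ along it. As $x\to0$, this reads $\alpha x\sim\theta^\alpha x^{\alpha/\theta}$. Hence $\alpha=\theta$ and $\theta=\theta^\theta$, which is false.

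### 3.2 Adapting the model

Write $\mathrm{TV}(P,Q)=\sup_B|P(B)-Q(B)|$. We measure the marginal errors of $P^\star$ by
$$
\Delta_j=\mathrm{TV}(P^\star_j,\mathrm{Exp}(1)),\qquad c=\max_j\ \operatorname*{ess\,sup}_{x>0}\ e^xf_j^\star(x)\in[1,\infty].
$$
The following is our main result.

**Proposition 2.** *Let $P^\star$ be a truncated gamma model in any dimension, with any gauge function $g$, and let $\varepsilon\in(0,1)$. There is a distribution $Q$, with a density $f$ and with exactly standard exponential margins, having the following properties.*

1. *$Q$ has limit set $G$.*
2. *For almost every non-contact direction $\boldsymbol w$, the ratio $f(r\boldsymbol w)/f^\star(r\boldsymbol w)$ has a limit in $(0,1]$ as $r\to\infty$. Consequently,*
$$
f_{R\mid \boldsymbol W}(r\mid\boldsymbol w)\propto r^{\lambda_0-1}e^{-rg(\boldsymbol w)}\{1+o(1)\}. \tag{3.1}
$$
3. *$\mathrm{TV}(Q,P^\star)\le\sum_j\Delta_j+\varepsilon$.*
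4. *If $c<\infty$, then $f\ge(1-\varepsilon)f^\star/c$ almost everywhere outside a bounded set.*

*Under Assumption 1, $Q$ can be taken to be an exact gamma mixture on $G$, with some shape $\lambda>\lambda_0$.*

The proof is in Section A.1.4. We approximate $P^\star$ by a gamma mixture with a large shape, and remove mixing mass wherever a margin exceeds $\beta_\lambda$. We then fill the marginal deficits with mass that meets $\partial G$ only at the $d$ chosen contact points.

**Remark 2.** Relation (3.1) is the property by which Wadsworth and Campbell (2024) justify the truncated gamma likelihood for standard copulas. Contact directions cannot be included in general. If $\lambda_0>1$ and (3.1) held on a set of contact directions of positive measure, Fatou's lemma would make some marginal tail at least of order $x^{\lambda_0-1}e^{-x}$.

**Remark 3.** Every distribution with exponential margins is at distance at least $\max_j\Delta_j$ from $P^\star$. Apart from $\varepsilon$, part 3 is therefore optimal within a factor $d$. If the data have distribution $P$ with exponential margins, it gives $\mathrm{TV}(Q,P)\le(d+1)\mathrm{TV}(P^\star,P)+\varepsilon$.

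The last assertion of Proposition 2 fails without some condition on $g$.

**Example 3.** Let $d=3$, let $Z=\{(1,1,0),(0,1,1)\}$, and put
$$
g(\boldsymbol x)=\|\boldsymbol x\|+\Big\{\|\boldsymbol x\|\min_{\boldsymbol z\in Z}\big\|\boldsymbol x-\|\boldsymbol x\|\boldsymbol z\big\|\Big\}^{1/2}.
$$
The limit set has cusps at its two contact points. For small $s$, the sets $G\cap\{u_1>1-s\}$ and $G\cap\{u_3>1-s\}$ are disjoint, and both lie in $\{u_2>1-s-2s^2\}$. Beta margins would require $2s^{\lambda-1}\le(s+2s^2)^{\lambda-1}$ as $s\to0$. Thus there is no exact gamma mixture on $G$.

### 3.3 Bivariate margins

One might further ask for a construction whose bivariate margins depend only on the corresponding projections of $G$. No adaptation, of any form, can achieve this for all convex limit sets.

**Proposition 3.** *There are two convex, piecewise-linear gauge functions in dimension four whose limit sets $G$ and $G'$ have identical bivariate projections, but for which the following holds. No two distributions with exponential margins and with limit sets $G$ and $G'$, respectively, have identical bivariate margins.*

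The proof is in Section A.1.5.

## 4 Gamma mixture constructions

The shape $\lambda$ in Proposition 2 depends on $P^\star$ and $\varepsilon$. When only the limit set is prescribed, it can be given explicitly. The results of this section are proved in Section A.2.

### 4.1 General limit sets

**Proposition 4.** *Suppose that Assumption 1 holds.*

1. *For every $\lambda\ge2+4L\log(2d)$, there is an exact gamma mixture on $G$ with shape $\lambda$, a density, and limit set $G$.*
2. *If, in addition, $g$ is piecewise linear and $\lambda\ge d+1$ is an integer, this density can be taken to be a finite sum of monomials multiplied by incomplete gamma integrals with piecewise-linear limits.*
3. *The order $L\log d$ is optimal. For every $d\ge2$ and $L>1$, some gauge function satisfying Assumption 1 admits no exact gamma mixture with $\lambda<1+(L-1)\log d$.*

Part 2 covers the gauge functions of Campbell and Wadsworth (2024), once they are scaled to have unit coordinatewise supremum. Each is therefore the gauge function of a closed-form density with exact margins, and no quantile inversion is involved.

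### 4.2 Convex bivariate limit sets

Most standard bivariate copulas have asymptotic gamma shape two. The same value suffices for every convex bivariate limit set.

**Proposition 5.** *Let $d=2$ and let $g$ be convex. There is an exact gamma mixture on $G$ with shape $\lambda=2$, a density, and limit set $G$, such that*
$$
f_{R\mid\boldsymbol W}(r\mid\boldsymbol w)\propto re^{-rg(\boldsymbol w)}\{1+o(1)\}
$$
*for almost every non-contact direction $\boldsymbol w$. No smaller shape suffices for all convex $g$.*

**Example 4.** For the logistic gauge function of Example 1, one additional gamma component is enough:
$$
f(x,y)=\frac{(1-\gamma)e^{-g(x,y)}+e^{-(x+y)/\gamma}}{\gamma(2-\gamma)}.
$$
Indeed, the two terms of the numerator integrate over $y$ to $\gamma(2-\gamma)e^{-x}-\gamma e^{-x/\gamma}$ and $\gamma e^{-x/\gamma}$. This is the bivariate exponential distribution of Raftery (1984). It has $\chi(x)\to(2-2\gamma)/(2-\gamma)$, the value that Lee and Wadsworth (2025) found for the unadapted model.

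## 5 Tail dependence coefficient under exact margins

For an exact gamma mixture with $\lambda>1$ and a nonempty index set $J$, define
$$
\chi_J(x)=e^x\,\mathsf P\Big(\min_{j\in J}X_j>x\Big),\qquad \chi^U_J(v)=(1-v)^{1-\lambda}\,\mathsf P\Big(\min_{j\in J}U_j>v\Big).
$$

**Proposition 6.** *For every $x>0$,*
$$
\chi_J(x)=\mathsf E\,\chi_J^U\Big(\frac{x}{x+S}\Big),\qquad S\sim\mathrm{Gamma}(\lambda,1). \tag{5.1}
$$
*Suppose that, for some $j\in J$ and $b\in(0,1]$, we have $1-u_j\ge b(1-u_i)$ for all $\boldsymbol u\in G$ and $i\in J$. Then $\chi_J(x)\ge b^{\lambda-1}$ at every level $x$.*

Engelke et al. (2019) study limits of such coefficients for general random scale constructions. With exact margins, the identity holds at finite levels.

For $d=2$, we follow Lee and Wadsworth (2025) in writing $k(q)=g(1,q)$ and $\tilde k(q)=g(q,1)$.

**Definition 2.** The function $k$ has a *sole sharp contact* if $k(1)=1$, $k(q)>1$ for all $q\in[0,1)$, and $k'(1^-)<0$. The same definition applies to $\tilde k$.

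**Proposition 7.** *Let $d=2$ and let $g$ be convex or Lipschitz. If $g(1,1)=1$, assume that $k'(1^-)$ and $\tilde k'(1^-)$ exist. Consider all exact gamma mixtures on $G$ with limit set $G$.*

1. *If $g(1,1)>1$, all of them are AI.*
2. *If $k$ or $\tilde k$ has a sole sharp contact, all of them are AD.*
3. *In every other case, both AD and AI occur, with densities, at each shape $\lambda\ge2+4L\log4$. Here $L$ is a constant for which Assumption 1 holds at all contact points.*

The proofs are in Section A.3.

**Remark 4.** Part 1 is the bluntness criterion of Balkema and Nolde (2010). Parts 2 and 3 show exactly when AD follows from the limit set with no assumption on the angular density. The logistic gauge function falls under part 2. Its minimum with $x+y$ is pointy in the sense of Lee and Wadsworth (2025), but falls under part 3. Conversely, part 2 restricts only one of $k$ and $\tilde k$, so it covers limit sets that are not pointy.

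## 6 Conclusion

The marginal discrepancy of the truncated gamma model cannot generally be removed by choosing its parameters or its angular density. It can always be removed by an adaptation that retains the limit set and the asymptotic radial law. For convex and Lipschitz gauge functions, it is enough to let the gamma rate be random, with smallest possible value $g(\boldsymbol w)$. The resulting class is closed under marginalization, and in the bivariate case we have determined when its dependence class can be read from the limit set.

Our results are probabilistic. We have not studied the fitting of these mixtures to data, or their finite-sample performance.

## A Appendix

We identify absolutely continuous measures with their densities, and write $\mu_j$ for the $j$th margin of $\mu$. The $j$th marginal density of $Q_{\lambda,\mu}$ is
$$
q_j(x)=\frac{x^{\lambda-1}}{\Gamma(\lambda)}\int u^{-\lambda}e^{-x/u}\,\mu_j(\mathrm du). \tag{A.1}
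$$

### A.1 Lemmas and proofs for Section 3

#### A.1.1 Properties of gamma mixtures

For $0<s<t$, let $M_{s,t}\mu$ be the image of $\mu\otimes\text{Beta}(s,t-s)$ under $(\boldsymbol u,y)\mapsto y\boldsymbol u$. This operator is positive, preserves total mass, and commutes with taking margins.

If $S$ and $S'$ are independent gamma variables with shapes $s$ and $t-s$, then $S/(S+S')$ is $\text{Beta}(s,t-s)$ and is independent of $S+S'$. Hence
$$
Q_{t,M_{s,t}\mu}=Q_{s,\mu},\qquad\text{and}\qquad M_{s,t}\beta_s=\beta_t\ \text{ for }s>1. \tag{A.2}
$$

**Lemma 1.** *Let $n=t-s>1$, and let $q_j$ be the marginal density of $Q_{s,\mu}$. Then $(M_{s,t}\mu)_j$ has a continuous density on $(0,1)$, and*
$$
(M_{s,t}\mu)_j(v)\le\frac{\Gamma(t-1)}{\Gamma(n)(n-1)^{s-1}}\;e^xq_j(x)\,\beta_t(v),\qquad x=\frac{(n-1)v}{1-v}.
$$
*For fixed $s$, the first factor tends to one as $t\to\infty$.*

*Proof.* The density is
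$$
\frac{\Gamma(t)}{\Gamma(s)\Gamma(n)}v^{s-1}\int(1-v/u)_+^{n-1}u^{-s}\,\mu_j(\mathrm du),
$$
which is continuous by dominated convergence. Since
$$
1-\frac vu=(1-v)\Big\{1-\frac{x(1/u-1)}{n-1}\Big\},
$$
we have $(1-v/u)_+^{n-1}\le(1-v)^{n-1}e^{x-x/u}$. Comparison with (A.1) gives the bound. Stirling's formula gives the last claim. ∎

**Lemma 2.**

1. *Every gamma mixture on $G$ satisfies the first condition in (2.1). It satisfies the second if the support of $\mu$ contains $\partial G$.*
2. *If $\mu$ has a density, then $Q_{\lambda,\mu}$ has density*
$$
f(r\boldsymbol w)=\frac{r^{\lambda-d}}{\Gamma(\lambda)}\int_{g(\boldsymbol w)}^\infty\xi^{\lambda-d-1}e^{-r\xi}\mu(\boldsymbol w/\xi)\,\mathrm d\xi. \tag{A.3}
$$
*For almost every $\boldsymbol w$, this is continuous in $r>0$, and for each $\delta>0$ the contribution of $\xi>g(\boldsymbol w)+\delta$ is $O(e^{-r\{g(\boldsymbol w)+\delta/2\}})$.*

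*Proof.* The first condition in (2.1) follows from $g(s\boldsymbol u)\le s$ and $\mathsf P\{S>(1+\delta)\log n\}=o(1/n)$. An open set meeting $G$ contains a point $t\boldsymbol u$ with $t\in(0,1)$ and $\boldsymbol u\in\partial G$. If $\boldsymbol u$ is in the support of $\mu$, the dilation of this set by $\log n$ has mass at least $n^{-t+o(1)}$. This gives the second condition.

Formula (A.3) is a change of variables. The integral $\int\xi^{-d-1}\mu(\boldsymbol w/\xi)\,\mathrm d\xi$ is the angular density of $\mu$, so it is finite almost everywhere. Continuity follows by dominated convergence. The last bound holds because $\xi^\lambda e^{-r\xi}\le Ce^{-(r-1)\xi}$ for a constant $C$. ∎

#### A.1.2 Completing the margins

Let $I$ be $[0,1)$ or $[0,\infty)$, let $\beta$ be a positive probability density on $I$, and fix $a>0$ in $I$. Put $I_a=I\cap[a,\infty)$.

For $v\in I_a$ and $i\neq j$, let $I_{ji}(v)\subset I$ be an interval of positive length $|I_{ji}(v)|$, with endpoints measurable in $v$. Let $\Pi_j(v,\cdot)$ be the law of a vector whose $j$th coordinate is $v$ and whose other coordinates are independent and uniform on these intervals. For functions $m=(m_1,\dots,m_d)$ on $I_a$, define
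$$
(Tm)_i(y)=\sum_{j\ne i}\int_{I_a}m_j(v)\frac{\mathbf 1\{y\in I_{ji}(v)\}}{|I_{ji}(v)|}\,\mathrm dv,\qquad y\in I.
$$
For $\kappa\in(0,1/2]$, call measurable functions $h_1,\dots,h_d$ on $I$ *$\kappa$-admissible* if they have equal integrals and $\kappa\beta\le h_j\le\beta$.

**Lemma 3.** *Suppose that $\{T(\beta,\dots,\beta)\}_i\le\delta\beta$ on $I$ for all $i$, where $\delta<\kappa$. Then any $\kappa$-admissible functions are the marginal densities of an absolutely continuous measure*
$$
\sigma=\sum_j\int_{I_a}m_j(v)\Pi_j(v,\cdot)\,\mathrm dv+\sigma_0,
$$
*where $0\le m_j\le\beta$ and $\sigma_0$ is carried by $[0,a]^d$.*

*Proof.* On $I_a$, the map $m\mapsto h-Tm$ preserves the set $\{0\le m_j\le\beta\text{ for all }j\}$. It is a contraction with constant $\delta$ in the norm $\max_j\sup|m_j|/\beta$. Let $m$ be its fixed point.

The first term of $\sigma$ has $i$th margin $m_i\mathbf 1_{I_a}+(Tm)_i$. This equals $h_i$ on $I_a$. On $[0,a)$, it falls short of $h_i$ by $p_i=h_i-(Tm)_i>0$. The functions $p_i$ have a common integral $H>0$, because the $h_i$ have equal integrals, as do the margins of any measure. Take $\sigma_0$ to have density $H^{1-d}\prod_ip_i(u_i)$ on $[0,a)^d$. ∎

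**Lemma 4.** *Let $\kappa\in(0,1/2]$.*

1. *Let $\beta(x)=e^{-x}$, and let $\boldsymbol z^{(1)},\dots,\boldsymbol z^{(d)}$ be any contact points. Any $\kappa$-admissible functions are the margins of a density carried within a bounded distance of the rays through these points.*
2. *Suppose that Assumption 1 holds and that $\lambda\ge2+4L\log(d/\kappa)$. Let $\beta=\beta_\lambda$. Any $\kappa$-admissible functions are the margins of a density carried by a compact set $K\subset G$ with $K\cap\partial G=\{\boldsymbol z^{(1)},\dots,\boldsymbol z^{(d)}\}$.*

*Proof.* For part 1, choose $a>1$ with $(d-1)e^{1-a}<\kappa$, and take $I_{ji}(v)=z_i^{(j)}(v-a)+[0,1]$. Then $y\in I_{ji}(v)$ implies $v\ge y+a-1$. Lemma 3 applies with $\delta=(d-1)e^{1-a}$, and $\Pi_j(v,\cdot)$ is carried within distance $a$ of $v\boldsymbol z^{(j)}$.

For part 2, put $a=1/(2L)$ and $K=\bigcup_j\operatorname{conv}(\{\boldsymbol z^{(j)}\}\cup[0,a]^d)$. For $s\in[0,1]$ and $\boldsymbol y\in[0,a]^d$, Assumption 1, homogeneity and continuity give
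$$
g\{(1-s)\boldsymbol z^{(j)}+s\boldsymbol y\}\le1-s+Lsa=1-s/2.
$$
Thus $K$ has the stated properties.

For $v\in[a,1)$, set $s=(1-v)/(1-a)$ and
$$
I_{ji}(v)=(1-s)z_i^{(j)}+[0,sa/2]. \tag{A.4}
$$
Since $v=1-s+sa$, the law $\Pi_j(v,\cdot)$ is carried by $K$. With $\rho=(1-a)/(1-a/2)$, we have $1/2\le\rho\le e^{-a/2}$ and
$$
|I_{ji}(v)|\ge a(1-v)/2,\qquad I_{ji}(v)\subset[0,\,1-(1-v)/\rho]. \tag{A.5}
$$

Let $A=a(\lambda-2)/2$, so that $A\ge\log(d/\kappa)>1$. Using only (A.5), and substituting $t=1-v$,
$$
\{T(\beta,\dots,\beta)\}_i(y)\le(d-1)\int_0^{\rho(1-y)}(\lambda-1)t^{\lambda-2}\frac{2}{at}\,\mathrm dt=\frac{(d-1)\rho^{\lambda-2}}{A}\,\beta(y).
$$
The last coefficient is at most $(d-1)e^{-A}<\kappa$, so Lemma 3 applies. ∎

#### A.1.3 Proof for Proposition 1

The density (A.1) is a power of $x$ multiplied by a Laplace transform that is finite for all $x>0$. It is therefore analytic on $(0,\infty)$. If it equals $e^{-x}$ for large $x$, it does so everywhere, and $\mu$ has mass one. Thus statements 1 and 2 are equivalent.

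If $SU_j$ is standard exponential, then $\mathsf EU_j^n=n!\,\Gamma(\lambda)/\Gamma(\lambda+n)$ for all $n$. The case $n=1$ gives $\lambda\ge1$. These are the moments of $\text{Beta}(1,\lambda-1)$, and moments determine a law on $[0,1]$. The converse is the beta–gamma identity.

The last assertion follows from (2.3), since $\{x_j>t\}\subset\mathcal T$ for large $t$. ∎

#### A.1.4 Proof for Proposition 2

Fix $\bar r>0$ with $r_\tau\le\bar r$. We introduce a large parameter $\ell$. In Steps 1 and 2, $o(1)$ refers to $\ell\to\infty$.

*Step 1: approximation by a gamma mixture.* Let $\mu^{\rm tail}$ be the restriction of $M_{\lambda_0,\ell}\mu_0$ to $\mathcal T/\ell$. Let $\mu^{\rm body}$ be the image of $P^\star|_{\mathcal T^c}$ under $\boldsymbol x\mapsto\boldsymbol x/\ell$. Put $\mu'=\mu^{\rm tail}+\mu^{\rm body}$. For large $\ell$, we have $\mathcal T^c/\ell\subset\{g\le1/2\}$. Hence $\mu'$ is an absolutely continuous measure on $G$ whose support contains $\partial G$.

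Let $P_\ell$ be the image of $\mu'$ under $\boldsymbol u\mapsto\ell\boldsymbol u$. It equals $P^\star$ on $\mathcal T^c$. On $\mathcal T$ it has density $f^\star(\boldsymbol x)\,\theta_\ell\{g(\boldsymbol x)\}$, where
$$
\theta_\ell(s)=\frac{\Gamma(\ell)}{\Gamma(\ell-\lambda_0)\ell^{\lambda_0}}\,e^s(1-s/\ell)_+^{\ell-\lambda_0-1}.
$$
We have $\theta_\ell\to1$ pointwise, and $\sup\theta_\ell=\theta_\ell(\lambda_0+1)\to1$. Therefore $P_\ell\to P^\star$ in $L^1$, and $P_\ell\le\{1+o(1)\}P^\star$.

The measure $Q_{\ell,\mu'}$ is obtained from $P_\ell$ through multiplication by an independent variable $S/\ell$, with $S\sim\text{Gamma}(\ell,1)$. This variable tends to one in probability, and dilation is continuous in $L^1$. Also, $\ell^{-1}\beta_\ell(x/\ell)\to e^{-x}$ in $L^1$. It follows that
$$
Q_{\ell,\mu'}\to P^\star\ \text{in }L^1,\qquad\int_0^1(\mu_j'-\beta_\ell)_+\,\mathrm dv\to\Delta_j. \tag{A.6}
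$$

If $c<\infty$, we also claim that, almost everywhere on $(0,1)$ and with a uniform $o(1)$,
$$
\mu'_j\le\{c+o(1)\}\beta_\ell. \tag{A.7}
$$
For $v\le2\bar r/\ell$, the bound on $P_\ell$ gives $\mu_j'(v)\le\{c+o(1)\}\ell e^{-\ell v}$, and $\ell e^{-\ell v}/\beta_\ell(v)\to1$ uniformly on this range. For $v>2\bar r/\ell$, the body does not contribute, and we apply Lemma 1 to $M_{\lambda_0,\ell}\mu_0$. For large $\ell$, the argument $x$ in that lemma exceeds $\bar r$. At such levels $Q_{\lambda_0,\mu_0}$ and $P^\star$ have the same marginal densities, so $e^xq_j(x)\le c$. This proves (A.7).

*Step 2: removing excess mass.* Put $\lambda=\ell+2$ and $\mu''=M_{\ell,\lambda}\mu'$. By (A.2), $Q_{\lambda,\mu''}=Q_{\ell,\mu'}$. Since $M_{\ell,\lambda}$ is positive, preserves mass and maps $\beta_\ell$ to $\beta_\lambda$,
$$
\int_0^1(\mu''_j-\beta_\lambda)_+\,\mathrm dv\le\Delta_j+o(1),
$$
and (A.7) holds with $\mu''_j$ and $\beta_\lambda$.

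By Lemma 1, the function
$$
\varphi(\boldsymbol u)=\min_j\varphi_j(u_j),\qquad\varphi_j=\frac{\beta_\lambda}{\max(\beta_\lambda,\mu_j'')},
$$
is continuous on $(0,1)^d$, with values in $(0,1]$. Define $\nu=(1-\varepsilon/2)\varphi\,\mu''$. Then
$$
\nu_j\le(1-\varepsilon/2)\beta_\lambda, \tag{A.8}
$$
and the support of $\nu$ contains $\partial G$. Using $1-\varphi\le\sum_j(1-\varphi_j)$ and $\mu''(G)\to1$, we obtain
$$
(\mu''-\nu)(G)\le\sum_j\Delta_j+\varepsilon/2+o(1). \tag{A.9}
$$
If $c<\infty$, then also $\varphi\ge1/\{c+o(1)\}$.

*Step 3: filling the deficits.* Suppose first that Assumption 1 holds. By (A.8), the functions $\beta_\lambda-\nu_j$ are $\varepsilon/2$-admissible. For large $\ell$, part 2 of Lemma 4 gives a density $\sigma$ on $K$ with these margins. Set $Q=Q_{\lambda,\nu+\sigma}$, which is exact by Proposition 1.

For a general gauge function, (A.8) shows that the marginal densities $q_j$ of $Q_{\lambda,\nu}$ are at most $(1-\varepsilon/2)e^{-x}$. Part 1 of Lemma 4 gives a density $\tilde\sigma$ with margins $e^{-x}-q_j(x)$. Set $Q=Q_{\lambda,\nu}+\tilde\sigma$.

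In both cases, $Q$ has a density and standard exponential margins, and $Q\ge Q_{\lambda,\nu}$.

*Step 4: parts 1 and 3.* The measure $\tilde\sigma$ satisfies the first condition in (2.1). Indeed, it lies within a bounded distance of rays on which $g=\|\cdot\|$, and its marginal densities are at most $e^{-x}$. Lemma 2 now gives part 1 in both cases. Next,
$$
\mathrm{TV}(Q,P^\star)\le\sup_B\{P^\star(B)-Q_{\lambda,\nu}(B)\}\le\|P^\star-Q_{\ell,\mu'}\|_{L^1}+(\mu''-\nu)(G).
$$
Part 3 follows from (A.6) and (A.9) when $\ell$ is large.

*Step 5: parts 2 and 4.* Fix a large $\ell$. In the representation (A.2) of $Q_{\lambda_0,\mu_0}$ with shape $\ell$, the mixing point associated with an observation $\boldsymbol x$ is $\boldsymbol x/\{g(\boldsymbol x)+S'\}$. Here $S'\sim\text{Gamma}(\ell-\lambda_0,1)$ is independent of $\boldsymbol x$. Thus, on $\mathcal T$, the density of $Q_{\ell,\mu^{\rm tail}}$ is $\psi f^\star$, where
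$$
\psi(\boldsymbol x)=\mathsf P\Big\{\frac{\boldsymbol x}{g(\boldsymbol x)+S'}\in\mathcal T/\ell\Big\}\ge\mathsf P\{S'<g(\boldsymbol x)\}.
$$
This tends to one uniformly as $|\boldsymbol x|\to\infty$. Since $Q\ge(1-\varepsilon/2)(\inf\varphi)\,Q_{\ell,\mu^{\rm tail}}$, the lower bound on $\varphi$ in Step 2 gives part 4.

For part 2, we use versions of the gamma mixture densities that are continuous along almost every ray. Two such versions agree on almost every ray. For almost every $\boldsymbol w$ and all large $r$, $f^\star(r\boldsymbol w)$ is a positive multiple of $r^{\lambda_0-d}e^{-rg(\boldsymbol w)}$. By Lemma 2, mixing mass outside any fixed neighborhood of $\boldsymbol u=\boldsymbol w/g(\boldsymbol w)$ contributes $o\{f^\star(r\boldsymbol w)\}$ to (A.3). This applies to $\mu^{\rm body}$. Hence the density of $Q_{\lambda,\mu''}=Q_{\ell,\mu'}$ at $r\boldsymbol w$ is asymptotic to $f^\star(r\boldsymbol w)$.

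Now let $\boldsymbol w$ be a non-contact direction with positive coordinates. Then $\boldsymbol u\in(0,1)^d$, so $\varphi$ is continuous at $\boldsymbol u$. Restricting (A.3) to arbitrarily small neighborhoods of $\boldsymbol u$ shows that the density of $Q_{\lambda,\nu}$ is asymptotic to $(1-\varepsilon/2)\varphi(\boldsymbol u)f^\star(r\boldsymbol w)$.

Finally, $\sigma$ contributes $o\{f^\star(r\boldsymbol w)\}$ because $\boldsymbol u\notin K$, while $\tilde\sigma$ vanishes at $r\boldsymbol w$ for large $r$. This proves part 2, with limit $(1-\varepsilon/2)\varphi(\boldsymbol u)$. ∎

#### A.1.5 Proof for Proposition 3

Let $F=\{\boldsymbol y\in[0,1]^3:|\boldsymbol y|=1\}$ and $F'=\{\boldsymbol y\in[0,1]^3:|\boldsymbol y|=2\}$. Let $G$ be the convex hull of $[0,1/2]\times[0,1]^3$ and $\{1\}\times F$, and define $G'$ in the same way from $F'$. Both are polytopes containing a neighborhood of the origin in the orthant, and all their bivariate projections equal $[0,1]^2$.

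Suppose that $\boldsymbol X$ has exponential margins and limit set $G$. Since $\mathsf P(X_1>\log n)=1/n$, condition (2.1) shows that, given $X_1>\log n$, the distance from $\boldsymbol X/\log n$ to $G$ tends to zero in probability. By compactness, so does its distance to $G\cap\{u_1=1\}=\{1\}\times F$. Therefore
$$
\sum_{j=2}^4\mathsf E\{\min(X_j/\log n,1)\mid X_1>\log n\}\to1.
$$
For limit set $G'$, the same argument gives the limit two. The left side depends only on bivariate margins. ∎

### A.2 Proofs for Section 4

#### A.2.1 Proof for Proposition 4

*Part 1.* Let $\nu$ have density $\frac12\prod_j\beta_\lambda(u_j)$ on $G$. Its support is $G$, and $h_j=\beta_\lambda-\nu_j$ are $1/2$-admissible. Part 2 of Lemma 4 gives $\sigma$ with these margins. By Proposition 1 and Lemma 2, $Q_{\lambda,\nu+\sigma}$ has the required properties.

*Part 2.* Now $G$ is a finite union of polytopes and $\beta_\lambda$ is a polynomial. Each $h_j$ is therefore piecewise polynomial, with finitely many pieces. Choose $t_0\in(0,1-a)$ so small that:

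- each $h_j$ is a polynomial on $(1-t_0,1)$;
- every interval (A.4) with $z_i^{(j)}<1$ lies in $[0,1-t_0]$.

Partition $[a,1-t_0]$ into finitely many subintervals. On each of them, replace $I_{ji}(v)$ by its intersection over all $v$ in that subinterval. The original length is $a(1-v)/\{2(1-a)\}$, so (A.5) continues to hold for a sufficiently fine partition. We apply Lemma 3 with these intervals.

For $t<t_0$, we have
$$
(Tm)_i(1-t)=\frac{2(1-a)}{a}\sum_{j\ne i:\ z_i^{(j)}=1}\ \int_{(1-a)t}^{\rho t}m_j(1-s)\,\frac{\mathrm ds}{s}.
$$
Each integral maps a power of $t$ to a multiple of the same power. Also, $h_j(1-t)$ is divisible by $t^{\lambda-2}$, because $0\le h_j\le\beta_\lambda$. Start the contraction from $m=0$. On $(1-t_0,1)$, all iterates are polynomials in $t$ of bounded degree, divisible by $t^{\lambda-2}$. The same is then true of the fixed point.

It follows that $Tm$ is piecewise polynomial on all of $[0,1)$. The range $v\le1-t_0$ contributes a step function. The range $v>1-t_0$ contributes integrals of the polynomials $m_j(1-t)/t$ between piecewise-affine limits. Hence $m=h-Tm$ and the functions $p_i$ of Lemma 3 are piecewise polynomial.

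For $v>1-t_0$, the $j$th component of $\sigma$ has density proportional to $m_j(1-t)/t^{d-1}$ on a polytope. This is a polynomial because $\lambda\ge d+1$. Thus $\mu=\nu+\sigma$ is a finite sum of polynomials multiplied by indicators of polytopes. Substituting into
$$
f(\boldsymbol x)=\frac1{\Gamma(\lambda)}\int_0^\infty s^{\lambda-d-1}e^{-s}\mu(\boldsymbol x/s)\,\mathrm ds
$$
gives finitely many monomials multiplied by integrals $\int s^ne^{-s}\,\mathrm ds$, with $n\in\mathbb Z$. On each of finitely many polyhedral cones, the limits of these integrals are linear in $\boldsymbol x$ or infinite.

*Part 3.* Let $g(\boldsymbol x)=\max(x_{(1)},Lx_{(2)})$, where $x_{(1)}\ge x_{(2)}$ are the two largest coordinates. Assumption 1 holds at the coordinate unit vectors. At most one coordinate of a point of $G$ exceeds $1/L$. Beta margins therefore require $d(1-1/L)^{\lambda-1}\le1$. The claim follows from $-\log(1-1/L)\le1/(L-1)$. ∎

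#### A.2.2 Proof for Proposition 5

We use two published results.

- **Gardner (1988).** Every planar convex body carries a probability measure whose two coordinate margins are uniform on the respective projections of the body.
- **Strassen (1965).** Let $G\subset[0,1]^2$ be closed, and let $H_1,H_2$ be finite measures on $[0,1]$ with the same mass $H$. Suppose that $H_1(A_1)+H_2(A_2)\le H$ for all Borel sets with $(A_1\times A_2)\cap G=\emptyset$. Then $H_1,H_2$ are the margins of a measure on $G$.

If $G\subset\{u_1+u_2\le1\}$, convexity forces $g(x,y)=x+y$, and independent exponential variables suffice. Otherwise, take $\boldsymbol p\in G$ with $p_1+p_2>1$. Choose $0<a<\min(p_1,p_2)$ with $[0,a]^2\subset G$.

*Step 1: all nearly uniform margins are attainable.* The convex body $G\cap\{u_1\ge a\}$ has projections $[a,1]$ and $[0,y_1]$, for some $y_1$. We claim that $y_1>1-a$. Take a contact point $(q,1)$. If $q\ge a$, then $y_1=1$. If $q<a$, the segment from $(q,1)$ to $\boldsymbol p$ crosses $\{u_1=a\}$ at a point with $u_1+u_2>1$, which proves the claim. Define $y_2$ symmetrically, and put $\omega=\min(y_1,y_2)/(1-a)>1$.

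Let $H_1,H_2$ have the same mass $H$ and densities in $[1/\omega,1]$. Suppose that $(A_1\times A_2)\cap G=\emptyset$. Since $[0,a]^2\subset G$, one of the two sets, say $A_1$, is disjoint from $[0,a]$. Under Gardner's measure on $G\cap\{u_1\ge a\}$, the event $u_1\in A_1$ implies $u_2\notin A_2$. Thus $\mathrm{Leb}(A_1)/(1-a)\le\mathrm{Leb}(A_2^c)/y_1$, and
$$
H_1(A_1)\le\mathrm{Leb}(A_1)\le\mathrm{Leb}(A_2^c)/\omega\le H_2(A_2^c)=H-H_2(A_2).
$$
By Strassen's theorem, $H_1,H_2$ are the margins of a measure on $G$.

*Step 2: mass on the boundary.* Parametrize $\partial G$ by $\boldsymbol u(w)=(w,1-w)/g(w,1-w)$. This map is locally Lipschitz on $(0,1)$. Let $\nu^\partial$ be the image under it of $\min\{|u_1'(w)|,|u_2'(w)|\}\,\mathrm dw$.

Each line $\{u_j=y\}$ with $0<y<1$ meets $\partial G$ at most twice. By the area formula, the marginal densities of $\nu^\partial$ are at most two. Moreover, $u_1(w)=1/k\{(1-w)/w\}$, where $k(q)=g(1,q)$ is convex with minimum one. Hence $u_1'$ can vanish only at contact directions, and the same holds for $u_2'$. The angular density of $\nu^\partial$ is therefore positive at almost every non-contact direction.

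Let $\nu$ be a positive multiple of $\nu^\partial+\mathrm{Leb}|_G$, small enough that $\nu_j\le1-1/\omega$. By Step 1, there is a measure $\sigma$ on $G$ with margins $1-\nu_j$.

*Step 3: obtaining a density.* The margins of $\sigma$ are absolutely continuous, so $\sigma$ gives no mass to the axes. Its restriction to $\partial G$ has an angular density, because $u_1(\cdot)$ maps null sets to null sets.

Partition the open set $\{g<1\}\cap(0,1)^2$ into countably many half-open squares. On each square of positive mass, replace $\sigma$ by the product of the margins of its restriction, divided by that mass. This preserves both margins and makes the interior part absolutely continuous.

The mixture $Q_{2,\nu+\sigma}$ is now exact, has a density, and has limit set $G$. For almost every non-contact direction, the boundary part contributes a positive multiple of $re^{-rg(\boldsymbol w)}$ to the radial density. By (A.3) and dominated convergence, the interior part contributes $o(re^{-rg(\boldsymbol w)})$.

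Finally, an exact mixture on a convex $G$ has $\mathsf E\boldsymbol U=(1/\lambda,1/\lambda)\in G$. Thus $\lambda\ge g(1,1)$, which equals two for $g(x,y)=x+y$. ∎

### A.3 Proofs for Section 5

#### A.3.1 Proof for Proposition 6

Conditioning on $S$ gives
$$
\mathsf P\Big(\min_{j\in J}X_j>x\Big)=\int_x^\infty\chi_J^U(x/s)\,(1-x/s)^{\lambda-1}\frac{s^{\lambda-1}e^{-s}}{\Gamma(\lambda)}\,\mathrm ds.
$$
Replacing $s$ by $x+s$ yields (5.1).

Under the stated inequality, $1-U_j<b(1-v)$ implies $\min_{i\in J}U_i>v$. Hence $\chi^U_J\ge b^{\lambda-1}$, and (5.1) gives the bound. ∎

#### A.3.2 Proof for Proposition 7

Write $\chi^U=\chi^U_{\{1,2\}}$, which takes values in $[0,1]$. By (5.1), AI follows if $\chi^U(v)\to0$ as $v\to1$, and AD follows if $\chi^U$ is bounded away from zero.

*Part 1.* If $(1,1)\notin G$, then $\chi^U$ vanishes near one.

*Part 2.* Suppose that $k$ has a sole sharp contact. Then $k(q)\ge1+\delta(1-q)$ on $[0,1]$ for some $\delta>0$. For $\boldsymbol u\in G$ with $u_1\ge u_2$, this gives $1\ge u_1+\delta(u_1-u_2)$. Equivalently,
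$$
1-u_1\ge\frac{\delta}{1+\delta}(1-u_2).
$$
This inequality is immediate when $u_1<u_2$, so Proposition 6 gives AD. The argument for $\tilde k$ is symmetric.

*Part 3.* Here $g(1,1)=1$. Let $\nu^0$ have density $\frac14\beta_\lambda(u_1)\beta_\lambda(u_2)$ on $G$. Both mixing measures below dominate $\nu^0$, so both mixtures have limit set $G$. We use the notation of the proof of Lemma 4, with $\kappa=1/2$.

To obtain AD, define $\Pi_1$ by (A.4) with $\boldsymbol z^{(1)}=(1,1)$, and put
$$
\nu=\nu^0+\tfrac14\int_a^1\beta_\lambda(v)\Pi_1(v,\cdot)\,\mathrm dv.
$$
By the estimate in Lemma 4, its margins are at most $\beta_\lambda/2$. That lemma therefore completes $\nu$ to a measure with beta margins. Under $\Pi_1(v,\cdot)$, we have $1-u_2\le(1-v)/(1-a)$. Hence $\chi^U\ge(1-a)^{\lambda-1}/4$.

To obtain AI, we complete $\nu^0$ using other intervals. Since $k\ge1$ and $k$ has no sole sharp contact, one of two cases applies.

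- *$k(q)=1$ for some $q<1$.* Use (A.4) with $\boldsymbol z^{(1)}=(1,q)$. Then $u_2$ is bounded away from one under all the laws $\Pi_1(v,\cdot)$.
- *$k'(1^-)=0$.* For a fixed integer $N\ge2$, we have $g(1-t,1-t')=(1-t)\{1+o(t)\}$ as $t\to0$, uniformly for $t'\in[Nt,(N+1)t]$. Choose $t_N\downarrow0$, with $t_2<1-a$, such that these points lie in $G$ whenever $t\le t_N$. For $t\in(t_{N+1},t_N]$, replace (A.4) by
$$
I_{12}(1-t)=[1-(N+1)t,\ 1-Nt].
$$
Condition (A.5) still holds, because $\rho\ge1/2$.

Define $\Pi_2$ from $\tilde k$ in the same way. Lemma 3 gives a density $\sigma$ on $G$, with $m_j\le\beta_\lambda$, such that $\nu^0+\sigma$ has beta margins.

In either case, as $s\to0$, the law $\Pi_j(v,\cdot)$ can give mass to $(1-s,1]^2$ only if $1-v=o(s)$. Therefore $\sigma\{(1-s,1]^2\}=o(s^{\lambda-1})$. Since $\nu^0\{(1-s,1]^2\}\le s^{2(\lambda-1)}$, we conclude that $\chi^U(v)\to0$ as $v\to1$. ∎
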